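\documentclass[a4paper,oneside,10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Pg}{\mathbf{P}}
\newcommand{\Eg}{\mathbf{E}}
\newcommand{\Pw}{\mathbb{P}}
\newcommand{\Ew}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\Out}{\mathcal{D}}
\newcommand{\dH}{\partial\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}

\renewcommand{\thesubsection}{\alph{subsection})}

\begin{document}

\begin{center}
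{\huge A short proof of the hull exponents for\\[2mm] critical percolation on the UIPT}
\bigskip\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gorny, Maurel-Segala and Singh proved that the volume and the perimeter of the hull of a critical site percolation cluster on the uniform infinite planar triangulation have tails of order $n^{-1/8}$ and $n^{-1/6}$. We give a short proof of their theorem. The exponent of the peeling time is obtained from a one-step recursion and Liouville's theorem. The two hull exponents then follow from first and second moment bounds.
\end{abstract}
\bigskip

\section{Introduction}

Percolation on a random triangulation can be explored one face at a time, which turns questions about clusters into questions about Markov chains. On the half-plane, the relevant chain is a random walk on $\mathbb{Z}$. On the full plane it is two-dimensional, conditioned and reflected, and its lifetime is much harder to estimate. In this paper we show that this lifetime is governed by a simple quadratic identity, and we deduce a new proof of the main theorem of~\cite{GMS18}.
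\medskip

\textbf{The UIPT.} All our triangulations are of type II: they may have multiple edges but have no loops. They carry a distinguished oriented edge, whose origin is the \emph{root vertex}. Angel and Schramm~\cite{AS03} showed that uniform triangulations of the sphere converge locally in law as their size grows. The limit, called the Uniform Infinite Planar Triangulation (UIPT), is locally finite and has one end.
\medskip

\textbf{Percolation on the UIPT.} Color the root vertex red, and every other vertex red or blue by independent fair choices. We write $\Pg$ for the joint law of the map and the colors. This model is critical, and the red cluster $\Cl$ of the root vertex is a.s.\ finite~\cite{Ang03}. Removing $\Cl$ leaves a single infinite component $\Out$. The \emph{hull} $\Hl$ is the set of vertices outside $\Out$, and $\dH$ is the set of edges between $\Hl$ and $\Out$. Each of these edges joins a vertex of $\Cl$ to a blue vertex.

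We write $f\lesssim g$ if $f/g$ is bounded in the limit under consideration, and $f\asymp g$ if $f\lesssim g\lesssim f$. The letters $c,C$ stand for positive absolute constants which may change from line to line.

\begin{theo}[Gorny, Maurel-Segala and Singh~\cite{GMS18}]\label{mainTheo}
For critical site percolation on the UIPT,
\[
\Pg(|\Hl|>n)\asymp n^{-1/8}\qquad\mbox{and}\qquad \Pg(|\dH|>n)\asymp n^{-1/6}.
\]
\end{theo}

Let us compare this statement with neighboring results. On the half-plane, Angel and Curien~\cite{AC15} had found the exponents $1/4$ and $1/3$. Curien and Kortchemski~\cite{CK15} studied the interface through the root edge of the UIPT. The cluster itself was analyzed through the gasket decomposition by Bernardi, Curien and Miermont~\cite{BCM19} and by M\'enard~\cite{Men22}, who obtained the exponent $1/7$ for $|\Cl|$. To our knowledge, the original proof of Theorem~\ref{mainTheo} is the only one in the literature.
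\medskip

That proof rests on the tail of the time $\Theta$ needed to peel the cluster. To estimate it, the authors transfer the conditioning from the whole boundary to its red part, by stochastic domination and Harris' inequality. They then pass to continuous time, construct a symmetric walk from ladder times and last passage times by time reversal, and apply a bivariate form of Sparre Andersen's theorem. The volume and the perimeter each require further fluctuation estimates.

None of these tools is needed here. The first-step equation of the chain gives a relation between two unknown generating functions. A symmetry of this relation shows that a suitable product of the two extends to a bounded entire function, and evaluating it at two points yields the tail of $\Theta$. From then on we never need to know what the chain looks like when it survives. Indeed, the tail of $\Theta$ is polynomial, so survival up to time $3N$ has conditional probability bounded below given survival up to time $N$. It is therefore compatible with any event that is likely enough from every starting point. One such event gives both lower bounds. The only facts that we import about the UIPT are the peeling transitions and the size of a Boltzmann triangulation, stated as \textbf{(P1)} and \textbf{(P2)} below.
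\medskip

Several ideas are borrowed. The exploration is Angel's~\cite{Ang03}. The plan of going through $\Theta$, the comparison of $\Hl$ with the peeled volume, the use of the last excursion for $\dH$, and the shift by one unit in Lemma~\ref{lemSandwich} come from~\cite{GMS18}, although no result of that paper is assumed. Following the interface in both directions is a trick from~\cite{AC15}, also used in~\cite{GMS18}; we implement it with a coin toss. Section~\ref{SecKernel} is an instance of the kernel method~\cite{FIM99} combined with Tutte's invariants~\cite{Tut95}, as developed for quadrant walks in~\cite{BBR21} and for reflected Brownian motion in~\cite{FR17}. The symmetry we use there plays the part of the symmetric walk of~\cite{GMS18}.
\medskip

\textbf{Organization of the paper.} Section~\ref{SecPeeling} describes the exploration and relates it to the volume of the hull. Section~\ref{SecPerimeter} does the same for the perimeter. The quadratic identity is established in Section~\ref{SecKernel}, and the tail estimates are deduced from it in Section~\ref{SecProof}. A short appendix contains the elementary bounds on peeling steps used there.

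\section{Peeling along the interfaces}\label{SecPeeling}

The law of the peeling process is encoded by a single function. For complex $x$ with $0<|x|<1$, set
\begin{equation}\label{defpsi}
\psi(x):=\frac{(1-x)^{3/2}}{x}=\sum_{j\geq-1}\psi_jx^j,\qquad
1+\frac23\psi(x)=\sum_{k\leq1}p_kx^{-k},\qquad
\frac1{\psi(x)}=\sum_{k\geq1}h(k)x^k.
\end{equation}
Then $(p_k)_{k\leq 1}$ is a centered probability distribution, with $p_1=2/3$, $p_0=0$ and $p_{-k}\asymp k^{-5/2}$. We have $h(1)=1$ and $h(k+1)=(1+\frac1{2k})h(k)$. Hence $h$ increases, $h(k)/k$ decreases, and $h(k)\asymp\sqrt k$. We put $h(k):=0$ for $k\leq0$, and
\[
w_s(k):=\frac{h(s-1+k)}{h(s-1)}\qquad\mbox{for $s\geq2$, $k\leq 1$.}
\]

At time $0$ the explored region is the root edge, seen as having a boundary of length $2$. At each step we select a boundary edge, as a function of the colored explored region and of independent randomness. We \emph{peel} the unexplored face incident to that edge, that is, we add it to the explored region together with the finite polygon it may cut off. The boundary is always a simple cycle. We use the following standard facts, see~\cite{Ang03} and~\cite[Section~3]{CLG17}.

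\begin{itemize}
\item[\textbf{(P1)}] Condition on the past and let $s$ be the length of the boundary. With probability $p_1w_s(1)$, the third vertex of the peeled face is new. For each $k\geq1$ and each side of the selected edge, with probability $\frac12p_{-k}w_s(-k)$, the third vertex lies $k$ edges away along the boundary on that side, and the $(k+1)$-gon cut off on that side is finite. This polygon is then filled by a critical Boltzmann triangulation.
\item[\textbf{(P2)}] The number $Y_k$ of inner vertices of a critical Boltzmann triangulation of the $(k+1)$-gon has mean at most $Ck^2$. Moreover, $Y_k/k^2$ converges in law, and the limit has density proportional to $x^{-5/2}e^{-1/(3x)}$ on $(0,\infty)$.
\end{itemize}

We select the edges as follows. If the boundary has only one color, we use any fixed rule. An \emph{excursion} is a maximal time interval during which it has both colors. At the first instant of each excursion we toss a fair coin to choose a direction, clockwise or counter-clockwise. Throughout the excursion we select the edge that goes from blue to red in this direction. With this rule each color always occupies an arc of the boundary. We keep the notation $\Pg$ once the coins are included, and we let $\Fc_m$ be the information available at time $m$.

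Let $R_m$ and $B_m$ be the numbers of red and blue boundary vertices at time $m$, and set
\[
S_m:=R_m+B_m,\qquad \xi_m:=S_m-S_{m-1},\qquad Z_m:=\mbox{number of vertices discovered at step $m$}.
\]
Put $\eta_m:=1$ if the third vertex at step $m$ is new and red, or if a polygon is cut off on the side of the red end of the selected edge (on its left, when the boundary has one color). Put $\eta_m:=0$ otherwise. By \textbf{(P1)},
\begin{equation}\label{transition}
\Pg(\xi_m=k,\ \eta_m=e\,|\,\Fc_{m-1})=\tfrac12\,p_k\,w_{S_{m-1}}(k)\qquad\mbox{for $k\leq1$, $e\in\{0,1\}$.}
\end{equation}
A polygon that is longer than one arc encroaches on the other, so that
\begin{equation}\label{dynamics}
R_m=\min\big(S_m,\,(R_{m-1}+\eta_m\xi_m)^+\big),
\end{equation}
and the same holds for $B$ with $1-\eta_m$ in place of $\eta_m$. Thus $(R,B)$ is a Markov chain, whose law from $(r,b)$ is denoted by $\Pg_{(r,b)}$. Under $\Pg$, it starts from $(2,0)$ or $(1,1)$ with equal probabilities. The \emph{peeling time} is
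\[
\Theta:=\inf\,\{m\geq 0: R_m\leq0\}.
\]
The next estimate is Theorem~2 of~\cite{GMS18}. Our proof of it uses only \eqref{transition} and \eqref{dynamics}, so we may already rely on the fact that $\Theta<\infty$ a.s.

\begin{theo}\label{theoTime}
We have $\Pg(\Theta>n)\asymp n^{-1/6}$.
\end{theo}

Before time $\Theta$, each new red boundary vertex is adjacent to an earlier one, so all of them belong to $\Cl$. If $m<\Theta$ and $\eta_m=1$, any polygon cut off at step $m$ is bounded by such vertices, and its content lies in $\Hl$. At time $\Theta$, the boundary is a blue cycle separating the root vertex from the unexplored faces. Hence
\begin{equation}\label{outside}
\mbox{every vertex of a face still unexplored at time $\Theta$ belongs to $\Out$.}
\end{equation}
These observations give
\begin{equation}\label{volume}
\max_{1\leq m<\Theta}\eta_mZ_m\;\leq\;|\Hl|\;\leq\;2+\sum_{m=1}^{\Theta}Z_m .
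\end{equation}

\section{The perimeter \texorpdfstring{$\dH$}{}}\label{SecPerimeter}

Since $B_\Theta\geq2$ and $B$ grows by at most one per step, time $\Theta-1$ belongs to an excursion. Let $\Delta$ be the first instant of this excursion. Thus $B_m\geq 1$ for $\Delta\leq m\leq\Theta$, and either $\Delta=0$ or $B_{\Delta-1}=0$.

\begin{prop}\label{propPerim}
We have $|\dH|\geq\Theta-\Delta$ a.s., and $\Pg(|\dH|>2n)\leq2\,\Pg(\Theta>n)$ for all $n$.
\end{prop}

\begin{proof}
\textbf{\textit{The last coin is fair.}} The blue boundary vertices seen during one excursion belong to a single blue cluster. If an excursion before $\Theta$ ends with a red boundary, this cluster is enclosed by a cycle of $\Cl$ and lies in $\Hl$. For the excursion starting at $\Delta$, it lies in $\Out$ by~\eqref{outside}. So $\Delta$ is the first time the boundary meets $\Out$. Given the colored map, one can therefore tell whether $\Delta=m$ from the coins tossed before time $m$. It follows that the coin tossed at time $\Delta$ is fair, conditionally on the colored map and on the earlier coins.
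\medskip

\textbf{\textit{The last excursion follows $\dH$.}} Each face has zero or two sides in $\dH$, so the edges dual to $\dH$ form disjoint cycles. As $\Hl$ and $\Out$ are connected, any one of these cycles separates $\Hl$ from $\Out$, and hence crosses all of $\dH$. There is thus exactly one cycle.

At time $\Delta$, the two red--blue boundary edges belong to $\dH$. They are two sides of the face just peeled or, if $\Delta=0$, the two copies of the root edge. Let $t_1,\dots,t_d$ be the faces visited by the cycle from one of these edges to the other, the face just peeled being left out. Then $|\dH|-1\leq d\leq|\dH|$. Within an excursion, the next selected edge is always the other red--blue side of the last peeled face. Consequently the faces peeled at steps $\Delta+1,\dots,\Theta$ are $t_1,t_2,\dots$ or $t_d,t_{d-1},\dots$, according to the coin. No face is peeled twice, so $\Theta-\Delta\leq d\leq|\dH|$.
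\medskip

\textbf{\textit{One of the two directions is long.}} Before tossing the coin, choose an infinite self-avoiding path from $t_1$ in the dual of the unexplored triangulation. Let $t_j$ be the last face among $t_1,\dots,t_d$ on this path, and let $\Gamma$ be the part of the path starting at $t_j$. As long as $t_j$ has not been peeled, the excursion peels no face of $\Gamma$. Being infinite and connected, $\Gamma$ cannot be cut off either, so $t_j$ remains unexplored. But $t_j$ has a vertex in $\Cl$, so by~\eqref{outside} it must be peeled by time $\Theta$. Hence $\Theta-\Delta\geq j$ for one outcome of the coin, and $\Theta-\Delta\geq d+1-j$ for the other. One of these two numbers is at least $|\dH|/2$. Given the colored map, we thus have $\Theta\geq|\dH|/2$ with probability at least $1/2$, which proves the second claim.
\end{proof}

\section{From the peeling process to a functional equation}\label{SecKernel}

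\subsection{Removing the conditioning}

Under the law $\Pw_{(r,b)}$, let the pairs $(\xi_m,\eta_m)$ be i.i.d., equal to $(k,e)$ with probability $p_k/2$. Set $S_m:=r+b+\xi_1+\dots+\xi_m$. Up to time $\Theta$, define $R$ by $R_0:=r$ and~\eqref{dynamics}, and set $B:=S-R$. For $r\geq1$ and $b\geq0$, let
\[
u_n(r,b):=\Ew_{(r,b)}\big[h(S_n)\ind{\Theta>n}\big].
\]
The probabilities in~\eqref{transition} add up to one, which means that $\sum_kp_kh(s+k)=h(s)$ for $s\geq1$. Since $S\geq R\geq1$ before time $\Theta$, we get
\begin{equation}\label{apriori}
0\leq u_n(r,b)\leq u_0(r,b)=h(r+b).
\end{equation}
We extend $u_n$ by the conventions
\begin{equation}\label{conventions}
u_n(r,b):=0\quad\mbox{if $r\leq0$},\qquad\qquad u_n(r,b):=u_n(r+b,0)\quad\mbox{if $b<0$}.
\end{equation}
Conditioning on the first step then gives, for $r\geq1$ and $b\geq0$,
\begin{equation}\label{firststep}
u_{n+1}(r,b)=\frac12\sum_{k\leq1}p_k\big(u_n(r+k,b)+u_n(r,b+k)\big).
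\end{equation}

\begin{lem}\label{lemSandwich}
For all $n$, we have $\frac12u_n(1,0)\leq\Pg(\Theta>n)\leq\frac32u_{n+1}(1,0)$.
\end{lem}

\begin{proof}
The factors $w$ in~\eqref{transition} telescope. For $(r,b)=(2,0)$ or $(1,1)$, this yields
\[
\Pg_{(r,b)}(\Theta>n)=\Ew_{(r,b)}\big[h(S_n-1)\ind{\Theta>n,\ S_0,\dots,S_n\geq2}\big]\leq u_n(r,b).
\]
The upper bound follows, because~\eqref{firststep} reads $u_{n+1}(1,0)=\frac13(u_n(2,0)+u_n(1,1))$. For the lower bound, take $(r,b)=(2,0)$ and restrict the expectation to the event $\{R_0,\dots,R_n\geq2\}$. Lowering $R$ and $S$ by one turns the restricted expectation into $u_n(1,0)$.
\end{proof}

\subsection{The kernel equation}

Fix $z\in(0,1)$, and set
\[
q:=\frac{3(1-z)}{z},\qquad u(r,b):=(1-z)\sum_{n\geq0}z^nu_n(r,b),\qquad \rho:=u(1,0).
\]
As $p_{-j}=\frac23\psi_j+\ind{j=0}$, equation~\eqref{firststep} becomes
\begin{equation}\label{resolvent}
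q\big(u(r,b)-h(r+b)\big)=\sum_{j\geq-1}\psi_j\big(u(r-j,b)+u(r,b-j)\big).
\end{equation}
By~\eqref{apriori}, the following series converge absolutely for $|x|,|y|<1$:
\[
U(x,y):=\sum_{r\geq1,\,b\geq0}u(r,b)x^ry^{b+1},\qquad
G(x):=\sum_{r\geq1}u(r,0)x^r,\qquad
A(y):=\sum_{b\geq0}u(1,b)y^{b+1}.
\]
We also need the \emph{symmetric} function
\begin{equation}\label{defK}
K(x,y):=xy\,\frac{\psi(y)-\psi(x)}{x-y}=1-\sum_{j\geq1}\psi_j\sum_{b=0}^{j-1}x^{j-b}y^{b+1},
\end{equation}
whose value on the diagonal is $K(x,x)=-x^2\psi'(x)=(1+\frac x2)\sqrt{1-x}$.

\begin{lem}\label{lemKernel}
For $0<|x|,|y|<1$, we have
\begin{equation}\label{kernel}
\big(q-\psi(x)-\psi(y)\big)\,U(x,y)=K(x,y)\Big(\frac{q}{\psi(x)\psi(y)}-G(x)\Big)-A(y).
\end{equation}
\end{lem}

\begin{proof}
Multiply~\eqref{resolvent} by $x^ry^{b+1}$ and sum over $r\geq1$, $b\geq0$. On the left-hand side, \eqref{defpsi} gives
\[
\sum_{r,b}h(r+b)x^ry^{b+1}=\sum_{s\geq1}h(s)\,xy\,\frac{x^s-y^s}{x-y}=\frac{K(x,y)}{\psi(x)\psi(y)}.
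\]
On the right-hand side, recall that $\psi_{-1}=1$. The terms $u(r-j,b)$ contribute $\psi(x)U(x,y)$ without its part of degree $0$ in $x$, that is $\psi(x)U(x,y)-A(y)$. In the same way, the terms $u(r,b-j)$ with $j\leq b$ contribute $\psi(y)U(x,y)-G(x)$. For $j>b$, \eqref{conventions} shows that $\sum_{r\geq 1} u(r,b-j)x^r=x^{j-b}G(x)$. By~\eqref{defK}, these remaining terms contribute $(1-K(x,y))G(x)$. Collecting everything gives~\eqref{kernel}.
\end{proof}

\subsection{An invariant}

The next identity is the heart of the proof. It still involves the unknown function $G$, but only through a factor that lies between $1$ and $4$.

\begin{prop}\label{propSquare}
Let $x_0$ be the solution in $(0,1)$ of $\psi(x_0)=q/2$. Then
\[
\rho^2=K(x_0,x_0)\,\big(2-\psi(x_0)G(x_0)\big)^2 .
\]
In particular, $\rho\asymp(1-z)^{1/6}$ as $z\to1$.
\end{prop}

\begin{proof}
We first invert $\psi$ on the half-plane $\{\re a>0\}$. Let $T$ be the hitting time of $1$ by the walk $\xi_1+\dots+\xi_m$ under $\Pw$, and set
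\[
X(a):=\Ew[t^T],\qquad\mbox{where }t:=(1+2a/3)^{-1}.
\]
The function $X$ is holomorphic and $|X(a)|\leq|t|<1$. The walk goes up by unit steps only, so conditioning on its first step gives $X=t\sum_kp_kX^{1-k}$. Hence $X(a)\neq0$ and, by~\eqref{defpsi}, $\psi(X(a))=a$. As $|a|\to\infty$ we have $X(a)\to0$, and therefore $aX(a)=(1-X(a))^{3/2}\to1$.

Now define, for $\re a>0$,
\[
F(a):=q-a(q-a)\,G(X(a))\qquad\mbox{and}\qquad I(a):=A(X(a))\,F(a).
\]
If $0<\re a<q$, we may take $x=X(q-a)$ and $y=X(a)$ in~\eqref{kernel}. The left-hand side vanishes, and multiplying by $F(a)$ we obtain
\begin{equation}\label{invariant}
I(a)=K\big(X(q-a),X(a)\big)\,\frac{F(q-a)\,F(a)}{(q-a)\,a}.
\end{equation}
Since $K$ is symmetric, $I(a)=I(q-a)$ in this strip. This relation extends $I$ to an entire function. Both $A(x)$ and $G(x)$ equal $\rho x+O(x^2)$ near $0$, so that $aA(X(a))\to\rho$ and $F(a)/a\to\rho$ as $|a|\to\infty$ with $\re a>0$. Thus $I$ tends to $\rho^2$ at infinity in this half-plane, and in the whole plane by symmetry. By Liouville's theorem, $I$ is constant and equal to $\rho^2$. Formula~\eqref{invariant} at $a=q/2$ is then the announced identity.

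Finally, \eqref{apriori} and~\eqref{defpsi} give $0\leq G(x_0)\leq1/\psi(x_0)$, so that $K(x_0,x_0)\leq\rho^2\leq4K(x_0,x_0)$. As $z\to1$, we have $1-x_0\asymp q^{2/3}$, whence $K(x_0,x_0)\asymp q^{1/3}\asymp(1-z)^{1/3}$.
\end{proof}

\begin{rmk}
This accounts for the factor $2$ between half-plane and full-plane exponents noticed in~\cite{GMS18}. On the half-plane, the peeling time $\Theta'$ is the first time the walk $r+\sum_{i\leq m}\eta_i\xi_i$ becomes non-positive under $\Pw$. For $v(r):=(1-z)\sum_nz^n\Pw(\Theta'>n)$, the analogue of~\eqref{kernel} is $(q-\psi(x))\sum_{r\geq 1}v(r)x^r=qx/(1-x)-v(1)$. Hence $v(1)=\sqrt{1-X(q)}$, which is of the same order as $\rho^2$.
\end{rmk}

\section{Proof of the main results}\label{SecProof}

\subsection{Proof of Theorem~\ref{theoTime}}

By Lemma~\ref{lemSandwich} and Proposition~\ref{propSquare},
\[
\sum_{m\geq0}z^m\,\Pg(\Theta>m)\asymp(1-z)^{-5/6}\qquad\mbox{as $z\to1$.}
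\]
The sequence $\Pg(\Theta>m)$ is non-increasing, so the choice $z=1-1/n$ gives $n\Pg(\Theta>n)\lesssim n^{5/6}$. This is the upper bound. Next take $z=1-1/(\gamma n)$ with $\gamma\geq1$, and split the sum at $n$. For large $n$, we get
\[
c(\gamma n)^{5/6}\leq\sum_{m<n}\Pg(\Theta>m)+\gamma n\,\Pg(\Theta>n)\leq Cn^{5/6}+\gamma n\,\Pg(\Theta>n).
\]
The lower bound follows on fixing $\gamma$ large enough.\qed

\subsection{Proof of Theorem~\ref{mainTheo}}

The upper bound for the perimeter is immediate from Proposition~\ref{propPerim} and Theorem~\ref{theoTime}. The three other bounds are contained in the next two lemmas.

\begin{lem}[\textbf{Upper bound for the volume}]
We have $\Pg(|\Hl|>n^{4/3}+2)\lesssim n^{-1/6}$.
\end{lem}

\begin{proof}
Set $v:=n^{4/3}$. If $|\Hl|>v+2$ and $\Theta\leq n$, then $\sum_{m=1}^n(Z_m\wedge v)\ind{\Theta\geq m}\geq v$ by~\eqref{volume}. Since $\{\Theta\geq m\}\in\Fc_{m-1}$, Markov's inequality and Lemma~\ref{lemStep}(i) give
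\[
\Pg(|\Hl|>v+2)\leq\Pg(\Theta>n)+Cv^{-3/4}\sum_{m=1}^n\Pg(\Theta\geq m)\lesssim n^{-1/6}.\qedhere
\]
\end{proof}

\begin{lem}[\textbf{Lower bounds for the volume and the perimeter}]
We have
\[
\Pg\big(|\Hl|>n^{4/3}\mbox{ and }|\dH|\geq n\big)\gtrsim n^{-1/6}.
\]
\end{lem}

\begin{proof}
By Theorem~\ref{theoTime}, there are $\varepsilon>0$ and an integer $\kappa>3$ such that, for all large $N$,
\begin{equation}\label{window}
\Pg(3N<\Theta\leq\kappa N)\geq2\varepsilon\,\Pg(\Theta>N).
\end{equation}
Let $n$ be large, let $\lambda\geq2$ be an integer to be fixed below, and set
\[
\ell:=\lceil n^{2/3}\rceil,\qquad L:=\lambda^8\ell,\qquad N:=\lambda^{14}n,\qquad
\zeta_m:=(1-\eta_m)\max(\xi_m,-\ell)\ind{S_{m-1}>\ell}.
\]
We consider three events, which say that the boundary stays long, that a large polygon is cut off on the red side, and that the blue arc never grows quickly:
\begin{align*}
\Ec_1&:=\big\{S_m>L\mbox{ for all }m\geq2N\big\},\\
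\Ec_2&:=\big\{\eta_mZ_m>\ell^2\mbox{ for some }m\in(2N,3N]\big\},\\
\Ec_3&:=\big\{\zeta_{i+1}+\dots+\zeta_j\leq L\mbox{ whenever }N\leq i<j\leq\kappa N\mbox{ and }j-i\leq n\big\}.
\end{align*}
Let us check that they are likely, whatever the state at time $N$.
\medskip

\textbf{\textit{Event $\Ec_1$.}} The Markov property and Lemma~\ref{lemEscape} with $M=\lambda^9\ell$ give $\Pg(\Ec_1^c\,|\,\Fc_N)\leq C\lambda^{-1/2}$.
\medskip

\textbf{\textit{Event $\Ec_2$.}} By Lemma~\ref{lemStep}(ii), a step made from a boundary longer than $L$ satisfies $\eta_mZ_m>\ell^2$ with conditional probability at least $c/n$. Hence
$\Pg(\Ec_1\cap\Ec_2^c\,|\,\Fc_N)\leq(1-c/n)^N\leq\exp(-c\lambda^{14})$.
\medskip

\textbf{\textit{Event $\Ec_3$.}} For $t\geq N$, let $W_t:=\max_{m\leq2n}|\zeta_{t+1}+\dots+\zeta_{t+m}|$. Split each $\zeta_i$ into its conditional mean given $\Fc_{i-1}$ and a martingale increment. By Lemma~\ref{lemStep}(iii), over $2n$ steps the means contribute at most $Cn\ell^{-1/2}\leq C\ell$, and the martingale has variance at most $Cn\ell^{1/2}\leq C\ell^2$. Doob's inequality yields $\Eg[W_t^2\,|\,\Fc_N]\leq C\ell^2$. If $\Ec_3$ fails, then $W_t>L/2$ for some multiple $t$ of $n$ in $[N,\kappa N]$. Therefore
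\[
\Pg(\Ec_3^c\,|\,\Fc_N)\leq\frac{\kappa N}{n}\cdot\frac{C\ell^2}{L^2}=C\kappa\lambda^{-2}.
\]

We can thus fix $\lambda$, independently of $n$, so that $\Pg(\Ec_1\cap\Ec_2\cap\Ec_3\,|\,\Fc_N)\geq1-\varepsilon$. In view of~\eqref{window}, the event
\[
\Ec:=\{3N<\Theta\leq\kappa N\}\cap\Ec_1\cap\Ec_2\cap\Ec_3
\]
has probability at least $\varepsilon\,\Pg(\Theta>N)\gtrsim n^{-1/6}$.

On $\Ec$, the step provided by $\Ec_2$ occurs before $\Theta$, so $|\Hl|>\ell^2\geq n^{4/3}$ by~\eqref{volume}. Suppose now that $\Ec$ holds and that $\Theta-\Delta<n$. Then $\Delta-1\geq2N$ and $B_{\Delta-1}=0$. For $\Delta\leq m\leq\Theta$ we have $B_m>0$, so the analogue of~\eqref{dynamics} for $B$, together with $\Ec_1$, gives $B_m-B_{m-1}\leq(1-\eta_m)\xi_m\leq\zeta_m$. It follows that
\[
L<S_\Theta=B_\Theta\leq\zeta_\Delta+\dots+\zeta_\Theta,
\]
which contradicts $\Ec_3$. Hence $\Theta-\Delta\geq n$ on $\Ec$, and $|\dH|\geq n$ by Proposition~\ref{propPerim}.
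\end{proof}

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thetheo}{A.\arabic{theo}}
\setcounter{subsection}{0}
\setcounter{theo}{0}

\subsection{Elementary estimates on the peeling steps}

\begin{lem}\label{lemStep}
Conditionally on $\Fc_{m-1}$, with $s:=S_{m-1}$, the following holds for every real $v\geq1$ and every integer $\ell\geq1$.
\begin{enumerate}
\item[(i)] The mean of $Z_m\wedge v$ is at most $Cv^{1/4}$.
\item[(ii)] If $s>4\ell$ and $\ell\geq C$, the probability that $\eta_mZ_m>\ell^2$ is at least $c\ell^{-3/2}$.
\item[(iii)] If $s>\ell$, then $\max(\xi_m,-\ell)$ has second moment at most $C\ell^{1/2}$, and its mean is at most $C\ell^{-1/2}$ in absolute value.
\item[(iv)] The mean of $\xi_m$ is at least $cs^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The monotonicity of $h(k)$ and of $h(k)/k$ shows that, for $k\leq1$,
\begin{equation}\label{weights}
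k\,\big(w_s(k)-1\big)\geq0\qquad\mbox{and}\qquad|w_s(k)-1|\leq\min\Big(1,\frac{|k|}{s-1}\Big).
\end{equation}
We combine this with \textbf{(P1)}, with $p_{-k}\asymp k^{-5/2}$ and with $\sum_kkp_k=0$.

(i) By \textbf{(P2)} and $w_s(-k)\leq1$, the mean is at most $1+\sum_{k\geq1}p_{-k}\min(Ck^2,v)\leq Cv^{1/4}$.

(ii) For $\ell\leq k\leq2\ell$ we have $w_s(-k)\geq1/2$. By \textbf{(P2)}, $Y_k>k^2$ with probability at least $c$ once $k$ is large. So the probability in question is at least $c\sum_{k=\ell}^{2\ell}p_{-k}\geq c\ell^{-3/2}$.

(iii) Write $\bar k:=\max(k,-\ell)$. We have $\sum_kp_k\bar k^2\leq C\ell^{1/2}$, which bounds the second moment because $w_s\leq2$. By~\eqref{weights}, $|w_s(k)-1|\leq|\bar k|/\ell$. The absolute value of the mean is thus at most
\[
\Big|\sum_kp_k\bar k\Big|+\frac1\ell\sum_kp_k\bar k^2\leq\sum_{k>\ell}kp_{-k}+C\ell^{-1/2}\leq C\ell^{-1/2}.
\]

(iv) The mean equals $\sum_kp_k\,k\,(w_s(k)-1)$, and all the terms are non-negative by~\eqref{weights}. Those with $k\leq-s$, for which $w_s(k)=0$, already add up to at least $cs^{-1/2}$.
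\end{proof}

\begin{lem}\label{lemEscape}
For every initial state $(r,b)$ and all integers $M>L\geq2$ and $N\geq1$,
\[
\Pg_{(r,b)}\big(S_m\leq L\mbox{ for some }m\geq N\big)\leq C\,\frac{M^{3/2}}{N}+C\sqrt{\frac LM}.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time that $S\geq M$. If $\tau>0$, then $S_{m\wedge\tau}\leq M$ for all $m$, and Lemma~\ref{lemStep}(iv) gives $cM^{-1/2}\,\Eg_{(r,b)}[m\wedge\tau]\leq M$. Hence $\tau>N$ with probability at most $CM^{3/2}/N$. Next, \eqref{transition} shows that $1/h(S_m-1)$ is a positive supermartingale. By the maximal inequality, the probability that $S$ visits $[2,L]$ after time $\tau$ is at most $h(L-1)/h(M-1)\leq C\sqrt{L/M}$.
\end{proof}

\begin{thebibliography}{BCM19}

\bibitem[AC15]{AC15}
O.~Angel and N.~Curien.
Percolations on random maps I: half-plane models.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:405--431, 2015.

\bibitem[Ang03]{Ang03}
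O.~Angel.
Growth and percolation on the uniform infinite planar triangulation.
\emph{Geom. Funct. Anal.}, 13:935--974, 2003.

\bibitem[AS03]{AS03}
O.~Angel and O.~Schramm.
Uniform infinite planar triangulations.
\emph{Comm. Math. Phys.}, 241:191--213, 2003.

\bibitem[BBR21]{BBR21}
O.~Bernardi, M.~Bousquet-M\'elou, and K.~Raschel.
Counting quadrant walks via Tutte's invariant method.
\emph{Combinatorial Theory}, 1, 2021. arXiv:1708.08215.

\bibitem[BCM19]{BCM19}
O.~Bernardi, N.~Curien, and G.~Miermont.
A Boltzmann approach to percolation on random triangulations.
\emph{Canad. J. Math.}, 71:1--43, 2019.

\bibitem[CK15]{CK15}
N.~Curien and I.~Kortchemski.
Percolation on random triangulations and stable looptrees.
\emph{Probab. Theory Related Fields}, 163:303--337, 2015.

\bibitem[CLG17]{CLG17}
N.~Curien and J.-F. Le~Gall.
Scaling limits for the peeling process on random maps.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:322--357, 2017.

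\bibitem[FIM99]{FIM99}
G.~Fayolle, R.~Iasnogorodski, and V.~Malyshev.
\emph{Random Walks in the Quarter-Plane}.
Springer, 1999.

\bibitem[FR17]{FR17}
S.~Franceschi and K.~Raschel.
Tutte's invariant approach for Brownian motion reflected in the quadrant.
\emph{ESAIM Probab. Stat.}, 21:220--234, 2017.

\bibitem[GMS18]{GMS18}
M.~Gorny, \'E.~Maurel-Segala, and A.~Singh.
The geometry of a critical percolation cluster on the UIPT.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:2203--2238, 2018.

\bibitem[M\'en22]{Men22}
L.~M\'enard.
Percolation probability and critical exponents for site percolation on the UIPT.
arXiv:2201.11920, 2022.

\bibitem[Tut95]{Tut95}
W.~T. Tutte.
Chromatic sums revisited.
\emph{Aequationes Math.}, 50:95--134, 1995.

\end{thebibliography}

\end{document}
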